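\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\AG}{AG}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\kernel}{Ker}
\newcommand{\F}{\mathbb{F}}
\newcommand{\steiner}{\mathrm{S}}

\title[Irregularity of $q$-Analogues of the Fano Plane]
{On the Irregularity of Putative $q$-Analogues of the Fano Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A $q$-analogue of the Fano plane is a set of planes in $\PG(6,\F_q)$
covering every line exactly once. We show that two kinds of regularity,
each of which has been proposed as a route to such an object, must be
almost completely absent from it. First, Honold and Kiermaier tried to
obtain a $q$-analogue from the Gabidulin code by $q^4-1$ local
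rearrangements, and suggested that another matrix code might succeed. We
prove that with rearrangements of this size no matrix code succeeds, for
any $q$, and that a $q$-analogue has room for at most $20q^3$ of them.
Second, the derived spread is Desarguesian at a proportion of less than
$4/q$ of the points, and every solid without a block contains a point at
which it is not Desarguesian. The latter was previously known only for
hyperplanes in place of solids, and for $q$ prime or even. The existence
problem itself is not decided.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{Steiner system} $\steiner_q(t,k,v)$ is a set of $k$-dimensional
subspaces (\emph{blocks}) of a $v$-dimensional vector space $V$ over
$\F_q$ such that each $t$-dimensional subspace lies in exactly one block.
For $t=1$ these are the spreads of Finite Geometry. The first nontrivial
example with $t\geq2$, an $\steiner_2(2,3,13)$, was found by computer
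\cite{beovw}. Keevash, Sah and Sawhney \cite{kss} have since shown that
the divisibility conditions suffice when $v$ is large. Their theorem does
not reach the smallest case, which is our subject.

\begin{definition}\label{dfn:main}
A \emph{$q$-analogue of the Fano plane} is a Steiner system
$\steiner_q(2,3,7)$.
\end{definition}

Its existence is open for every $q$. A \emph{plane subspace code}, or
\emph{code} for short, is a set of planes covering each line at most once.
A binary $q$-analogue would be a code of size $381$, while the code found
in \cite{hkkw} has size $333$.

Honold and Kiermaier \cite{hk}, building on \cite{hkk}, attacked the
problem for all $q$ at once. They start with a lifted Gabidulin code,
whose $q^8$ planes are disjoint from a solid $S$. From it they remove
$q^4-1$ sets of $q^3$ planes each, and they rearrange the lines of each
set into $q^3+q^2+q$ new planes meeting $S$ in a point. The numbers are
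exactly right for a $q$-analogue, but a computation in $\F_{q^4}$ shows
that some of the new planes collide. Since that computation is specific to
the Gabidulin code, they suggest in their conclusion that a different
maximum rank distance (MRD) code, or a matrix code not contained in any
MRD code, might lead to success.

Our first two results show that a change of the starting code cannot help.
For every $q$ and every solid $S$, the blocks of a $q$-analogue meeting
$S$ in a point cannot all arise from rearrangements of $q^3$ planes
(Theorem~\ref{thm:exact} in Section~\ref{sec:failure}). Indeed only a
proportion $O(1/q)$ of them can (Theorem~\ref{thm:robust}). No linearity
or symmetry is assumed, neither of the matrix code nor of the
rearrangements.

An older line of attack goes through derived designs. The blocks through a
point $P$ form a line spread of $V/P$, and $P$ is called an
\emph{$\alpha$-point} if this spread is Desarguesian. Over the real
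numbers the associative $3$-spaces of imaginary octonions form an analogue
of the Fano plane in which every point has this property. Over $\F_q$,
Thomas \cite{thomas} proved that at least one point is not an
$\alpha$-point. Heden and Sissokho \cite{hs} showed for $q=2$ that every
hyperplane contains a non-$\alpha$-point, and Kiermaier \cite{kiermaier}
extended this to all prime and all even $q$. The binary case is studied
further in \cite{kurz}.

The hyperplane theorem guarantees $q+1$ non-$\alpha$-points among about
$q^6$ points. In Section~\ref{sec:alpha} we remove its restriction on $q$
and replace hyperplanes by solids containing no block
(Theorem~\ref{thm:solid}). We then show that for large $q$ almost all
points are non-$\alpha$-points: the $\alpha$-points form a cap or lie on a
quartic hypersurface (Theorem~\ref{thm:quartic}). This last result holds
in every $\steiner_q(2,3,v)$ with $v\geq7$, so it also applies to designs
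that are known to exist.

All four theorems rest on the fact that forms of low degree over a finite
field have nontrivial zeros. Draisma and Shaw \cite{ds} used this fact to
find singular lines of alternating trilinear forms. In our situation no
form is given, and the work consists in extracting one from combinatorial
data. We stress that our results fall short of a non-existence proof.

Throughout, $\mathcal{F}_q$ is a putative $q$-analogue with ambient space
$V$. ``Dimension'' means vector space dimension, so that points, lines,
planes, solids and $4$-flats have dimensions $1,\dots,5$. A \emph{pencil}
consists of the $q+1$ lines through a point in a plane. We write
$[n]=(q^n-1)/(q-1)$.

\section{Counting Preliminaries}\label{sec:counting}

The following counts are standard; cf.\ \cite{hk,kiermaier}. Note that a
solid contains at most one block, since two planes in a solid share a
line.

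\begin{lemma}\label{lma:count}
A $q$-analogue $\mathcal{F}_q$ has the following properties.
\begin{enumerate}[(i)]
\item Each point $P$ is on $q^4+q^2+1$ blocks, and each hyperplane through
$P$ contains $q^2+1$ of them.
\item Let $P$ be a point of a solid $S$. The number of blocks $B$ with
$B\cap S=P$ is $q^4$ if $P$ lies on a block contained in $S$, and $q^4-q$
otherwise.
\item Each $4$-flat contains exactly $q^4$ solids that contain no block.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) A line spread of $V/P$ has $[6]/[2]=q^4+q^2+1$ lines. If $n$ of them
lie in a given hyperplane, then $n(q+1)+(q^4+q^2+1-n)=[5]$, so $n=q^2+1$.

(ii) The $q^2+q+1$ lines of $S$ through $P$ lie in $q^2+1$ different
blocks in the first case and in $q^2+q+1$ different blocks in the second.
Now use (i).

(iii) Let $F$ be a $4$-flat. There are $q^{10}$ lines disjoint from $F$,
so $q^8$ blocks meet $F$ in a point. These cover $q^8(q+1)$ of the
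$q^4(q+1)[5]$ lines meeting $F$ in a point, so $q^3[4]$ blocks meet $F$ in
a line. Of the $(q^2+1)[5]$ lines in $F$ there remain $(q^2+1)[3]$. Hence
$F$ contains $q^2+1$ blocks, and these lie in $(q^2+1)(q+1)=[5]-q^4$
solids of $F$.
\end{proof}

We also need two classical facts about a nonzero form of degree $d\geq1$
in $n$ variables over $\F_q$. By the Chevalley--Warning Theorem it has a
nontrivial zero if $n>d$. By Serre's bound \cite{serre} it vanishes on at
most
\begin{equation}\label{eq:serre}
dq^{n-2}+[n-2]
\end{equation}
points of $\PG(n-1,\F_q)$.

\section{Three Auxiliary Results}\label{sec:aux}

\begin{lemma}\label{lma:kernel}
Let $U$ and $A$ be $\F_q$-spaces of dimensions $4$ and $3$. For every
alternating bilinear map $\phi\colon U\times U\to A$ there are linearly
independent $u,u'\in U$ with $\phi(u,u')=0$.
\end{lemma}
\begin{proof}
The induced linear map $\bigwedge^2U\to A$ has a kernel of dimension at
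least $3$. The Pl\"ucker quadratic form has a nontrivial zero on this
kernel, and its nontrivial zeros are the nonzero elements $u\wedge u'$.
\end{proof}

The next lemma is a purely combinatorial version of
Lemma~\ref{lma:kernel}.

\begin{lemma}\label{lma:pencil}
There is no map from the lines of $\PG(3,\F_q)$ to the points of
$\PG(2,\F_q)$ that sends every pencil bijectively onto a line.
\end{lemma}
\begin{proof}
Let $\chi$ be such a map. Two intersecting lines lie in a common pencil
and hence have different images. Thus $\chi$ is a bijection on the lines
through any point, and the $[3]$ pencils at this point correspond to the
$[3]$ lines of $\PG(2,\F_q)$. The same holds for the lines in any plane.

Fix a line $Z$ of $\PG(2,\F_q)$ and put $\mathcal{K}=\chi^{-1}(Z)$. The
lines of $\mathcal{K}$ through a point $P$ form a pencil, whose plane we
call $P^\perp$. Each plane contains exactly one such pencil, so
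$P\mapsto P^\perp$ is a bijection from points to planes. Moreover,
$Q\in P^\perp$ holds if and only if $P=Q$ or $P+Q\in\mathcal{K}$, and this
condition is symmetric. Hence $P\mapsto P^\perp$ is a polarity in which
all points are absolute. Such a polarity is induced by an alternating form
$\beta_Z$ (see \cite{dembowski}), and $\mathcal{K}$ is the set of lines on
which $\beta_Z$ vanishes.

Now take three non-concurrent lines $Z_1,Z_2,Z_3$. By
Lemma~\ref{lma:kernel} there is a line $L$ on which all three forms
$\beta_{Z_i}$ vanish. Then $\chi(L)$ lies on $Z_1$, $Z_2$ and $Z_3$, a
contradiction.
\end{proof}

\begin{lemma}\label{lma:cramer}
Let $f_1,\dots,f_r,g\colon U\to U'$ be linear maps. Suppose that the
coordinates of $\omega(y)=f_1(y)\wedge\dots\wedge f_r(y)$, viewed as
polynomials in $y$, have greatest common divisor $1$, and that all
coordinates of $\omega(y)\wedge g(y)$ are the zero polynomial. Then $g$ is
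an $\F_q$-linear combination of $f_1,\dots,f_r$.
\end{lemma}
\begin{proof}
We have $g=\sum c_if_i$ with rational functions $c_i$. Replacing $f_i$ by
$g$ in $\omega$ gives $c_i\omega$, so the coordinates of $c_i\omega$ are
forms of degree $r$ or zero. The reduced denominator of $c_i$ therefore
divides all coordinates of $\omega$. Hence $c_i$ is a polynomial, and it
is constant by comparison of degrees.
\end{proof}

\section{Smallest Rearrangements}\label{sec:rearr}

Fix a solid $S$ in the $7$-dimensional space $V$ and put $A=V/S$. A point
$x$ of $A$ corresponds to a $4$-flat $F_x\supset S$, and a line $Z$ of $A$
to a hyperplane $H_Z\supset S$. We regard the points of $F_x$ outside $S$
as an affine space $\AG(4,\F_q)$ with $S$ at infinity.

\begin{definition}\label{dfn:rearr}
A \emph{rearrangement} with respect to $S$ is a pair
$(\mathcal{R},\mathcal{N})$ of nonempty codes such that the planes of
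$\mathcal{R}$ are disjoint from $S$, the planes of $\mathcal{N}$ meet $S$
in a point, and both codes cover the same lines disjoint from $S$. If
$\#\mathcal{R}=q^3$, we call $\mathcal{N}$ an \emph{elementary family}.
\end{definition}

For an example, take a hyperbolic quadric in a hyperplane
$H\not\supset S$ that contains the plane $H\cap S$. Let $\mathcal{R}$
consist of its planes disjoint from $S$, and $\mathcal{N}$ of its planes
meeting $S$ in a point.\footnote{The two systems of planes of the quadric
form a well-known subspace trade; cf.\ \cite{kmp}.} The rotated cosets of
the space $\mathcal{T}$ in \cite[Sect.~4 and~5]{hk} are of this kind.

We show that $q^3$ is the least possible size of $\mathcal{R}$, and that
this size forces the linear structure we need.

\begin{lemma}\label{lma:elementary}
Every rearrangement has $\#\mathcal{R}\geq q^3$. For an elementary family
$\mathcal{N}$ there are a plane $\pi\subset S$ and a projectivity
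$Z\mapsto P(Z)$ from the lines of $A$ onto the points of $\pi$ with the
following properties, where $L(x)$ denotes the line $\{P(Z);x\in Z\}$.
\begin{enumerate}[(i)]
\item Exactly $q$ planes of $\mathcal{N}$ lie in $H_Z$, and they all meet
$S$ in $P(Z)$.
\item The affine lines of $F_x$ covered by $\mathcal{N}$ are precisely the
lines of an affine plane $\Lambda(x)$ with line at infinity $L(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each plane of $\mathcal{R}$ meets $F_x$ in a point and $H_Z$ in a line.
Each plane of $\mathcal{N}$ lies in a unique $H_Z$ and has $q^2$ lines
disjoint from $S$. Hence $H_Z$ contains $\#\mathcal{R}/q^2$ planes of
$\mathcal{N}$.

Let $p$ be a point of $E\in\mathcal{R}$. A line of $E$ through $p$ lies in
some $N\in\mathcal{N}$, and the $q$ lines of $N$ through $p$ that miss $S$
lie in $q$ different planes of $\mathcal{R}$. Since $\mathcal{R}$ is a
code, it follows that $\#\mathcal{R}\geq1+(q-1)[3]=q^3$.

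Assume equality from now on. Then any two planes of $\mathcal{R}$ meet,
and each point covered by $\mathcal{R}$ is covered exactly $q$ times. So
the set $\Lambda(x)$ of points of $F_x$ covered by $\mathcal{R}$ has size
$q^2$. It contains every affine line of $F_x$ covered by $\mathcal{N}$.

Take $p\in\Lambda(x)$ and $E\in\mathcal{R}$ through $p$. The $q+1$ lines
of $E$ through $p$ lie in $q+1$ different planes of $\mathcal{N}$. As
$\mathcal{N}$ is a code, these meet $F_x$ in $q+1$ different lines through
$p$, which together contain $q^2$ affine points. Thus any two points of
$\Lambda(x)$ are joined by an affine line that lies in $\Lambda(x)$ and is
covered by $\mathcal{N}$. For $q>2$ this makes $\Lambda(x)$ an affine
plane.

For $q=2$ we must show that the sum $s(x)\in S$ of the four vectors in
$\Lambda(x)$ is zero. First, $\mathcal{R}$ lies in a hyperplane. Indeed,
take $E\in\mathcal{R}$ and the three other planes of $\mathcal{R}$ through
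three non-collinear points of $E$. They meet pairwise in distinct points,
so their span has dimension at most $6$, and it contains $E$. Every
further plane of $\mathcal{R}$ meets these four planes in four distinct
points and is spanned by them. The hyperplane also contains all planes of
$\mathcal{N}$, and it meets $S$ in a plane $\pi_0$.

For $x\in Z$, the two planes of $\mathcal{N}$ in $H_Z$ split $\Lambda(x)$
into two pairs. If they meet $S$ in the vectors $u_Z$ and $u'_Z$, then
$s(x)=u_Z+u'_Z$. So $s(x)$ is constant on every line $Z$, hence equal to a
fixed vector $s$. Suppose $s\neq0$. Then the four points of $\Lambda(x)$
are affinely independent, and the three lines $Z$ through $x$ give three
different lines $\{u_Z,u'_Z,s\}$. Since any two lines of $A$ meet, we
obtain seven lines through $s$ in $\pi_0$, which is absurd. So
$\Lambda(x)$ is an affine plane for all $q$.

For $x\in Z$, the $q$ planes of $\mathcal{N}$ in $H_Z$ meet $\Lambda(x)$
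in $q$ lines that cover it. These lines are parallel, so the $q$ planes
meet $S$ in the same point $P(Z)$. The $q+1$ lines $Z$ through $x$
correspond in this way to the $q+1$ parallel classes of $\Lambda(x)$.
Hence $Z\mapsto P(Z)$ is injective and maps pencils onto lines. It is
therefore a collineation onto a plane $\pi$.

Finally, write two planes of $\mathcal{R}$ as the images of linear
sections $f,f'\colon A\to V$, and let their common point lie in $F_x$. For
each $Z$ through $x$, both planes meet the same $N\subset H_Z$ in a line,
so $(f-f')(Z)=P(Z)$. The collineation is thus induced by a linear map on
one pencil, and hence is a projectivity.
\end{proof}

\section{Other Starting Codes and Their Failure}\label{sec:failure}

The next theorem makes no reference to the matrix code from which the
sets $\mathcal{R}$ are taken.

\begin{theorem}\label{thm:exact}
Let $q$ be any prime power and $S$ any solid. The set of blocks of
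$\mathcal{F}_q$ meeting $S$ in a point is not a disjoint union of
elementary families.
\end{theorem}
\begin{proof}
Suppose it is the disjoint union of $\mathcal{N}_1,\dots,\mathcal{N}_M$,
and let $\pi_i$, $L_i(x)$, $\Lambda_i(x)$ be as in
Lemma~\ref{lma:elementary}.

First we show that every plane of $S$ occurs among the $\pi_i$. Let
$n(\pi)$ be the number of $i$ with $\pi_i=\pi$. The family $\mathcal{N}_i$
has $q$ blocks through each point of $\pi_i$ and none through the other
points of $S$. By Lemma~\ref{lma:count}(ii), the sum
$\sum_{\pi\ni P}n(\pi)$ equals $q^3$ if $P$ lies on a block contained in
$S$, and $q^3-1$ otherwise. These equations are solved by $n(\pi)=q$ if
$\pi$ is a block and $n(\pi)=q-1$ if not. The solution is unique, because
the point-plane incidence matrix of $\PG(3,\F_q)$ is nonsingular.

Next fix a point $x$ of $A$. Consider the affine planes $\Lambda_i(x)$
together with the affine parts of those blocks in $F_x$ that meet $S$ in a
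line. Every affine line of $F_x$ lies in exactly one member of this
collection. Hence an affine point $p$ lies in $q^2+1$ members, and their
lines at infinity form a spread $\mathcal{S}_x$ of $S$. A member $\Lambda$
not through $p$ has $q^2$ points, so it meets $q^2$ of the members through
$p$ in exactly one point each. Its line at infinity is then skew to $q^2$
lines of $\mathcal{S}_x$ and must be the remaining one. Thus all lines
$L_i(x)$ belong to $\mathcal{S}_x$, and any two of them are equal or skew.

Now let $L$ be a line of $S$. Choose $i$ with $L\subset\pi_i$, and let
$\chi(L)$ be the point $x$ with $L_i(x)=L$. If also $L\subset\pi_j$, then
$L_j(x)$ and $L$ both lie in $\pi_j$, so they meet and hence coincide.
Therefore $\chi(L)$ does not depend on $i$. Every pencil lies in some
$\pi_i$ and is mapped bijectively onto a line of $A$. This contradicts
Lemma~\ref{lma:pencil}.
\end{proof}

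One might still hope to produce most of the required blocks by elementary
families and to find the rest in some other way. For large $q$ this is
impossible as well.

\begin{theorem}\label{thm:robust}
For any solid $S$, a $q$-analogue $\mathcal{F}_q$ contains at most $20q^3$
pairwise disjoint elementary families with respect to $S$.
\end{theorem}
The construction in \cite{hk} requires $q^4-1$ such families.
\begin{proof}
Suppose $\mathcal{N}_1,\dots,\mathcal{N}_M\subset\mathcal{F}_q$ are
pairwise disjoint elementary families with $M>20q^3$. By
Lemma~\ref{lma:count} and Lemma~\ref{lma:elementary}(i),
\begin{equation}\label{eq:capacity}
\#\{i;P\in\pi_i\}\leq q^3
\quad\text{and}\quad
\#\{i;P_i(Z)=P\}\leq q
\end{equation}
for every point $P$ of $S$ and every line $Z$ of $A$.

Choose $\xi_i\in S^*$ with kernel $\pi_i$. By Lemma~\ref{lma:elementary}
there is a linear surjection $\mu_i\colon S^*\to A$ with kernel
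$\langle\xi_i\rangle$ such that
\[
L_i\bigl(\langle\mu_i(\xi)\rangle\bigr)=\pi_i\cap\kernel\xi
\qquad\text{for }\xi\notin\langle\xi_i\rangle.
\]
We will show that many of the $\mu_i$ come from a single alternating map,
and then apply Lemma~\ref{lma:kernel}.

\medskip
\textsl{Step 1: Compatible pairs.}
Let $c(i,j)$ be the number of points $x$ for which $L_i(x)$ and $L_j(x)$
are not skew. Call $i,j$ \emph{compatible} if $c(i,j)\leq q$.

In this case $\pi_i\neq\pi_j$; put $L=\pi_i\cap\pi_j$. For each of the
$q+1$ points $P$ of $L$ there is an $x$ with $P\in L_i(x)\cap L_j(x)$,
because two lines of $A$ meet. Two points $P$ must give the same point
$x_0$, and then $L_i(x_0)=L_j(x_0)=L$. In other words,
\begin{equation}\label{eq:agree}
\langle\mu_i(\xi_j)\rangle=\langle\mu_j(\xi_i)\rangle\neq\{0\}.
\end{equation}
If $L_i(x)$ and $L_j(x)$ had a common point for some $x\neq x_0$, this
point would lie on $L$. The same would then hold for all $q+1$ points of
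the line joining $x$ to $x_0$, contrary to $c(i,j)\leq q$. So no plane
contains both $L_i(x)$ and $L_j(x)$ for $x\neq x_0$, which means that
\begin{equation}\label{eq:indep}
\mu_i(\xi),\ \mu_j(\xi)\text{ are linearly independent for all }
\xi\notin\langle\xi_i,\xi_j\rangle.
\end{equation}

\medskip
\textsl{Step 2: Most pairs are compatible.}
For fixed $x$, the sets $\Lambda_i(x)$ have size $q^2$, lie in a set of
size $q^4$, and pairwise share at most one point. By the Cauchy--Schwarz
inequality, at least $M^2-q^2M$ ordered pairs $i\neq j$ do share a point.
For these pairs $L_i(x)$ and $L_j(x)$ are skew. Summing over $x$ gives
\[
\sum_{i\neq j}c(i,j)\leq[3](q^2-1)M.
\]
Hence at most $(q^3-1)M$ ordered pairs $i\neq j$ are incompatible. Call
$i$ \emph{good} if it is incompatible with at most $2q^3$ indices, itself
included. At least $M/2>10q^3$ indices are good.

\medskip
\textsl{Step 3: A plane of $S$ belongs to at most $q$ good indices.}
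Let $i,j$ be good with $\pi_i=\pi_j$, and suppose that the maps $L_i$ and
$L_j$ differ. The lines fixed by the nontrivial projectivity
$L_j\circ L_i^{-1}$ are contained in two pencils. By \eqref{eq:agree}, if
$t$ is compatible with both $i$ and $j$, then $\pi_t$ contains a fixed
line. So $\pi_t$ passes through one of two given points, and
\eqref{eq:capacity} yields $M-4q^3\leq2q^3$, which is false. Therefore
$L_i=L_j$ and $P_i=P_j$, and the claim follows from the second bound in
\eqref{eq:capacity}.

\medskip
\textsl{Step 4: Partners.}
Let $a,b$ be good and compatible. A \emph{partner} of $\{a,b\}$ is a good
index $e$ such that $\pi_e$ is a third plane through $\pi_a\cap\pi_b$. We
claim that then
\begin{equation}\label{eq:partner}
\mu_e=\beta\mu_a+\gamma\mu_b\qquad\text{with }\beta,\gamma\in\F_q^\times.
\end{equation}

More than $4q^3$ good indices $t$ are compatible with $a$, $b$ and $e$. By
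Step~3 they give more than $4q^2$ different planes. Since
$\xi_a,\xi_b,\xi_e$ are dependent, so are their images under $\mu_t$. By
\eqref{eq:agree} the cubic form
$\det\bigl(\mu_a(\xi),\mu_b(\xi),\mu_e(\xi)\bigr)$ vanishes at all these
$\xi_t$. As $4q^2\geq3q^2+q+1$, it is the zero polynomial by
\eqref{eq:serre}.

The coordinates of $\mu_a(\xi)\wedge\mu_b(\xi)$ have no common linear
factor, by \eqref{eq:indep}. If they had a common quadratic factor, then
$\langle\mu_a(\xi),\mu_b(\xi)\rangle$ would be the same line of $A$ for
all $\xi\notin\langle\xi_a,\xi_b\rangle$, although $\mu_a$ is surjective.
So Lemma~\ref{lma:cramer} applies. Both coefficients in
\eqref{eq:partner} are nonzero, since the three maps have different
kernels.

\medskip
\textsl{Step 5: An alternating map.}
Let $a$ be good. Among the planes $\pi_b\neq\pi_a$ with $b$ good, at most
$[3]$ are the only such plane through the line $\pi_a\cap\pi_b$. By
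Step~3, at most $2q^3+q[3]\leq4q^3$ good indices $b$ are incompatible with
$a$ or leave $\{a,b\}$ without a partner. Also, at most $q(q+1)\leq q^3$
good indices have their plane through a given line.

Since more than $9q^3$ indices are good, we can successively choose good
indices, say $1,2,3$, such that $\xi_1,\xi_2,\xi_3$ are independent and
each of the three pairs is compatible and has a partner. Fix these
partners. Let $T$ be the set of all indices $t$ that are compatible with
$1,2,3$ and the three partners and satisfy
$\xi_t\notin\langle\xi_1,\xi_2,\xi_3\rangle$. The last condition says that
$\pi_t$ misses the point $\pi_1\cap\pi_2\cap\pi_3$. So by
\eqref{eq:capacity},
\begin{equation}\label{eq:T}
\#T\geq M-12q^3-q^3>7q^3.
\end{equation}

For $t\in T$ and $a\in\{1,2,3\}$ we can write
$\mu_t(\xi_a)=h_a(t)\mu_a(\xi_t)$ with $h_a(t)\neq0$. Let $e$ be the
partner of $\{a,b\}$, scaled so that $\xi_e=\xi_a+\lambda\xi_b$ with
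$\lambda\neq0$. By \eqref{eq:agree} and \eqref{eq:partner} the vectors
\[
h_a(t)\mu_a(\xi_t)+\lambda h_b(t)\mu_b(\xi_t)
\quad\text{and}\quad
\beta\mu_a(\xi_t)+\gamma\mu_b(\xi_t)
\]
are proportional. Now \eqref{eq:indep} gives
$\lambda h_b(t)/h_a(t)=\gamma/\beta$. Thus the ratios
$h_1(t):h_2(t):h_3(t)$ do not depend on $t$. After rescaling
$\mu_1,\mu_2,\mu_3$ and each $\mu_t$, we may assume that all $h_a(t)$
equal $1$.

Then $\mu_e$ is proportional to $\mu_a+\lambda\mu_b$, and
$\mu_e(\xi_e)=0$ gives $\mu_a(\xi_b)+\mu_b(\xi_a)=0$. Hence there is an
alternating bilinear map $\phi\colon S^*\times S^*\to A$ with
$\phi(\xi_a,\cdot)=\mu_a$ for $a=1,2,3$. Comparing values on the basis
$\xi_1,\xi_2,\xi_3,\xi_t$ shows that
\[
\mu_t=\phi(\cdot,\xi_t)\qquad\text{for all }t\in T.
\]

\medskip
\textsl{Step 6: The contradiction.}
By Lemma~\ref{lma:kernel} there are independent $\eta,\eta'\in S^*$ with
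$\phi(\eta,\eta')=0$. Let $L_0=\kernel\eta\cap\kernel\eta'$. For $t\in T$
we have $\xi_t\notin\langle\eta,\eta'\rangle$, since $\mu_t$ has rank $3$.
So $\pi_t$ meets $L_0$ in a point $P$, whose annihilator is
$P^\circ=\langle\eta,\eta',\xi_t\rangle$. The line $Z$ with $P_t(Z)=P$ is
\[
Z=\mu_t(P^\circ)
=\bigl\langle\phi(\eta,\xi_t),\phi(\eta',\xi_t)\bigr\rangle
=\bigl\langle\phi(P^\circ,P^\circ)\bigr\rangle,
\]
which depends only on $P$. By \eqref{eq:capacity}, each of the $q+1$
points of $L_0$ arises from at most $q$ indices $t$. Hence
$\#T\leq q(q+1)$, contradicting \eqref{eq:T}.
\end{proof}

\section{Desarguesian Derived Spreads}\label{sec:alpha}

A point $P$ of an $\steiner_q(2,3,v)$ is an $\alpha$-point precisely when
there is a $J_P\in\End(V/P)$ such that $\F_q[J_P]$ is a field of order
$q^2$ and the blocks through $P$ are the preimages of the lines
$\langle y,J_Py\rangle$, $y\neq0$. Our first result on such points is
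another application of Lemma~\ref{lma:pencil}.

\begin{theorem}\label{thm:solid}
For every prime power $q$, each solid that contains no block of
$\mathcal{F}_q$ contains a non-$\alpha$-point. In particular, so does each
$4$-flat and each hyperplane.
\end{theorem}
\begin{proof}
Suppose that $S$ contains no block and consists of $\alpha$-points. For a
line $L\subset S$ let $B(L)$ be the block through $L$. Then
$\chi(L)=(B(L)+S)/S$ is a point of $V/S$.

For $P\in S$ consider the linear map $S/P\to V/S$ induced by $J_P$. If
$L/P=\langle y\rangle$, the image of $y$ spans $\chi(L)$. So this map is
injective, and $\chi$ sends each pencil with vertex $P$ bijectively onto a
line. This contradicts Lemma~\ref{lma:pencil}. The last assertion follows
from Lemma~\ref{lma:count}(iii).
\end{proof}

From now on $v\geq7$ is arbitrary. If an $\alpha$-point $P$ lies on a
block $B$, then $B/P$ is invariant under $J_P$, so $J_P$ acts on $V/B$. In
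this way the operators belonging to different $\alpha$-points of $B$ can
be compared.

\begin{lemma}\label{lma:disjoint}
If $P,P'$ are distinct $\alpha$-points on a block $B$, then no line of
$V/B$ is invariant under both $J_P$ and $J_{P'}$.
\end{lemma}
\begin{proof}
Suppose $F/B$ is such a line. Then the blocks through $P$ in the $4$-flat
$F$ form a line spread of $F/P$, and likewise for $P'$. Take a block
$B'\neq B$ with $P'\subset B'\subset F$. It does not contain $P$, so
$(B'+P)/P$ is a plane of $F/P$ and contains a line of the spread. The
solid $B'+P$ thus contains $B'$ as well as a block through $P$, which is
impossible.
\end{proof}

\begin{theorem}\label{thm:quartic}
In a Steiner system $\steiner_q(2,3,v)$ with $v\geq7$, either no three
$\alpha$-points are collinear, or all $\alpha$-points lie on a quartic
hypersurface. Consequently there are at most $4q^{v-2}+[v-2]$ of them,
which is a proportion of less than $4/q$ of all points.
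\end{theorem}
\begin{proof}
Let $P_1,P_2,P_3$ be distinct $\alpha$-points on a line $L$. Let $B$ be
the block through $L$, and let $J_1,J_2,J_3$ be the corresponding
operators on $U=V/B$. Put
\[
\Omega(y)=y\wedge J_1y\wedge J_2y\wedge J_3y\qquad(y\in U).
\]

We first show that $\Omega$ vanishes at the image of every $\alpha$-point
$R$. This is clear if $R$ lies on $B$. Otherwise let $\langle y\rangle$ be
the image of $R$. The image of $L$ in $V/R$ generates a $J_R$-invariant
subspace $F/R$ of dimension at most $4$, and $F$ contains the three blocks
joining $R$ to the points $P_i$. These blocks map onto the lines
$\langle y,J_iy\rangle$ of $U$. Since $L\subset F\cap B$, the image of $F$
in $U$ has dimension at most $3$. Hence $\Omega(y)=0$.

It remains to see that some coordinate of $\Omega$ is a nonzero quartic
form. Suppose not. By Lemma~\ref{lma:disjoint}, the vectors $y,J_1y,J_2y$
are independent for all $y\neq0$. A nonconstant common factor of the
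coordinates of $y\wedge J_1y\wedge J_2y$ would be a form of degree at most
$3$ in $v-3\geq4$ variables, and so would have a nontrivial zero. Thus
there is no such factor, and Lemma~\ref{lma:cramer} gives
\[
J_3=aJ_1+bJ_2+c\qquad\text{with }a,b,c\in\F_q.
\]
Here $ab\neq0$, again by Lemma~\ref{lma:disjoint}. Each $J_i^2$ lies in
$\langle1,J_1,J_2\rangle$, so squaring shows that $J_1J_2+J_2J_1$ does too.
Therefore $\mathcal{A}=\langle1,J_1,J_2,J_1J_2\rangle$ is a subalgebra of
$\End(U)$.

Let $U_0$ be a minimal nonzero $\mathcal{A}$-submodule of $U$. Being
cyclic, it has dimension at most $4$. Its dimension is even, as it is a
vector space over $\F_q[J_1]$, and is not $2$ by
Lemma~\ref{lma:disjoint}. Hence $U_0\cong\mathcal{A}$ as a left module,
and $\mathcal{A}$ is a division algebra. By Wedderburn's Theorem it is a
field, and so has only one subfield of order $q^2$. Thus
$\F_q[J_1]=\F_q[J_2]$, contradicting Lemma~\ref{lma:disjoint}. This proves
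the first assertion.

By \eqref{eq:serre} a quartic hypersurface has at most $4q^{v-2}+[v-2]$
points. A set with no three collinear points has at most $[v-1]+1$ points,
which is fewer. Finally, $4q^{v-2}+[v-2]<4[v]/q$.
\end{proof}

\begin{remark}
Consider an $\steiner_q(t,t+1,v)$ with $t\geq2$ and $v\geq t+5$. Deriving
at each $(t-2)$-dimensional subspace and averaging, we see from
Theorem~\ref{thm:quartic} that the derived spread is Desarguesian at a
proportion of less than $4/q$ of the $(t-1)$-dimensional subspaces.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

The failure of the construction in \cite{hk} is not caused by the choice
of the Gabidulin code. Rearrangements of minimum size cannot produce a
$q$-analogue of the Fano plane from any matrix code, and for large $q$
they can supply only a vanishing proportion of the blocks meeting the
special solid in a point. Likewise, for large $q$ almost all derived
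spreads of a $q$-analogue are non-Desarguesian.

We have not excluded rearrangements that do not split into elementary
ones. In its most general form, the remaining question is whether the
blocks of a $q$-analogue disjoint from a solid can be contained in a
lifted MRD code. We also do not know the true orders of magnitude in
Theorems~\ref{thm:robust} and~\ref{thm:quartic}, or whether a $q$-analogue
can have any $\alpha$-point at all. The existence problem remains open for
every $q$.

\end{document}
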